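\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ud}{\mathrm d}
\newcommand{\ui}{\mathrm i}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Absence of self-trapping for the\\ one-dimensional Fermi polaron}
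\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an impurity in a one-dimensional ideal Fermi gas of fixed density. For every finite impurity mass and every finite attractive or repulsive coupling, we prove that the lowest energy at total momentum $P$ exceeds the ground state energy by at least $c\dist(P,2k_F\Z)^2$, with $c>0$ independent of the volume. Hence the effective mass stays finite in the thermodynamic limit, the minima of the energy-momentum relation are exactly the multiples of $2k_F$, and there is no self-trapping transition.
\end{abstract}

\section{Introduction}

The Fermi polaron consists of a single impurity moving through an ideal Fermi gas. Whether a heavy, strongly coupled particle keeps its ability to move in such a bath is an old question; see \cite{RK,Rosch}. In one dimension the impurity is dressed by infinitely many soft particle-hole pairs, and its quasiparticle weight is expected to vanish as the volume grows \cite{CZ,Orso}. We shall show that its effective mass nevertheless remains finite.

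Fix a density $\rho>0$, an impurity mass $M>0$, and a finite real measure $v$ on $\R$ with compact support. The main example is the contact interaction $v=g\delta$ with $g\in\R$. Let $N$ be odd, $L=N/\rho$, $\T=\R/L\Z$ and $\T^*=(2\pi/L)\Z$. With $\hbar=1$ and fermions of mass $1/2$, the Hamiltonian on $L^2(\T)\otimes\bigwedge^NL^2(\T)$ is
\begin{equation}
H=\frac{p^2}{2M}+\sum_{l=1}^N\big(-\partial_{x_l}^2+v(x_l-X)\big),\qquad p=-\ui\partial_X .
\end{equation}
It is defined as a form on the Sobolev space $H^1$ (see the appendix). Functions and measures on $\R$ are always transferred to $\T$ by periodization. The Fermi momentum is $k_F=\pi\rho$. Since $N$ is odd, exactly $N$ points of $\T^*$ lie in $(-k_F,k_F)$, and $k_F\notin\T^*$.

Let $Q=-\ui\sum_l\partial_{x_l}$ be the momentum of the gas. The total momentum $p+Q$ commutes with $H$, and the states in which it equals $P\in\T^*$ are
\begin{equation}\label{eq:LLP}
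\Psi(X)=L^{-1/2}e^{\ui(P-Q)X}\xi,\qquad \xi\in\textstyle\bigwedge^NL^2(\T).
\end{equation}
Under this Lee--Low--Pines transformation \cite{LLP}, $H$ acts on $\xi$ as
\begin{equation}
H(P)=\frac{(P-Q)^2}{2M}+\sum_{l=1}^N\big(-\partial_{x_l}^2+v(x_l)\big).
\end{equation}
We use this formula for all real $P$ and study the energy-momentum relation
\begin{equation}
E_N(P)=\inf\sigma(H(P)),\qquad e_N(P)=E_N(P)-E_N(0).
\end{equation}
Its elementary properties are collected in a lemma, proved in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:basic}
For all $P\in\R$ and $n\in\Z$:
\begin{itemize}
\item[\rm(i)] $0\le e_N(nP)\le n^2e_N(P)$.
\item[\rm(ii)] $e_N(P+2nk_F)\le P^2/(2M)+4\pi^2n^2\rho/L$.
\item[\rm(iii)] $E_N$ is even and is real analytic near $0$.
\end{itemize}
\end{lemma}

The effective mass is defined by $M_N^{-1}=E_N''(0)$. By (ii), the minimum of $E_N$ at zero is repeated at all multiples of $2k_F$ as $N\to\infty$. The expected picture is that there are no other minima, and that $M_N$ stays bounded \cite{Lamacraft,SGK}. The resulting periodic band is the basis of the Bloch oscillations without a lattice reported in \cite{Meinert}. The alternative is self-trapping: beyond some coupling the band would become flat, and the impurity could be localized at no cost in energy.

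For equal masses and contact interaction the model is solvable by Bethe ansatz, and McGuire's formulas \cite{McGuire} confirm the expected picture. They also show that the effective mass diverges as $g\to+\infty$. For unequal masses or other interactions no such solution is available. Lamacraft \cite{Lamacraft} used Luttinger liquid theory to predict a band proportional to $\sin^2(P/2\rho)$ at strong repulsion, with a width set by the amplitude for tunneling through the impurity. Mathematical work on the Fermi polaron has mainly concerned stability and the ground state energy in two and three dimensions; see, for example, \cite{GL,MS,Mitrouskas}. To our knowledge, neither a volume-independent bound on $M_N$ nor the location of the minima has been established outside the integrable case.

By Girardeau's mapping \cite{Girardeau}, the model also describes an impurity in a gas of impenetrable bosons. Self-localization in one-dimensional Bose gases occurs in mean-field theory \cite{ST}. The question has been studied numerically in \cite{PG}, where a sharp rise of the effective mass was found, and in \cite{Breu}, where it is argued that there is no self-localization. Our theorem decides it in the impenetrable limit.

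The difficulty is that the bath has no gap. The Perron--Frobenius theorem gives $e_N(P)>0$ for $P\in\T^*\setminus\{0\}$, but it does so equally at $P=2k_F$, where $e_N(P)\to0$. We use an approximate form of the equality case in that theorem (cf.\ \cite{Faris}) to show that the phase of a low-energy state is invisible to local observables. We then show that on such states, translation by the mean particle distance $1/\rho$ is a local observable. For the second step we adapt localization in Fock space \cite{DG,Lewin}, in a version relative to a Fermi sea as in \cite{HLS}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $\rho>0$, $M>0$ and $v$ as above there are $c>0$ and $N_0$ such that, for all odd $N\ge N_0$ and all $P\in\R$,
\begin{equation}\label{eq:main}
E_N(P)-E_N(0)\ \ge\ c\,\dist(P,2k_F\Z)^2 .
\end{equation}
\end{theorem}

\begin{remark}
No sign, symmetry or smallness of $v$ is assumed. By Lemma~\ref{lem:basic}(ii), the right side of \eqref{eq:main} is optimal up to the value of $c$. The proof gives no explicit value for $c$. It also does not show that $e_N$ converges without passing to a subsequence, or that it is monotone on $[0,k_F]$.
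\end{remark}

The theorem excludes self-trapping in each of the following senses.

\begin{corollary}\label{cor}
Let $c$ and $N_0$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[\rm(i)] For odd $N\ge N_0$ we have $M\le M_N\le 1/(2c)$ and $e_N(P)\le P^2/(2M_N)$.
\item[\rm(ii)] The sequence $(e_N)$ is precompact for locally uniform convergence. Every limit point $e$ vanishes exactly on $2k_F\Z$, and $\lim_{P\to0}e(P)/P^2$ exists and lies in $[c,1/(2M)]$.
\item[\rm(iii)] Let $N\ge N_0$ be odd. If a normalized $\Psi$ vanishes unless $X$ lies in an arc of length $\ell\le L/2-1/\rho$, then
$\langle\Psi,H\Psi\rangle\ge\inf\sigma(H)+2c\,(\ell+1/\rho)^{-2}$.
\end{itemize}
\end{corollary}

The parabolic upper bound in (i) has a counterpart for the Fr\"ohlich polaron, due to Polzer \cite{Polzer}.

\begin{proof}
(i) The bounds on $M_N$ follow from \eqref{eq:main} and Lemma~\ref{lem:basic}(ii). The last claim follows by letting $n\to\infty$ in $e_N(P)\le n^2e_N(P/n)$.

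(ii) The functions $e_N(P)-P^2/(2M)$ are concave and locally uniformly bounded, which gives precompactness. A limit point is continuous and even, and it satisfies
\begin{equation*}
c\dist(P,2k_F\Z)^2\le e(P)\le\frac{\dist(P,2k_F\Z)^2}{2M},\qquad e(nP)\le n^2e(P).
\end{equation*}
For $P>P'>0$ take $n=\lfloor P/P'\rfloor$. Then $e(P')/P'^2\ge e(nP')/(nP')^2$, which tends to $e(P)/P^2$ as $P'\to0$. So the limit in (ii) exists and equals $\sup_{P>0}e(P)/P^2$.

(iii) Choose $t\in\rho^{-1}\Z$ with $\ell<t\le\ell+1/\rho$. Then $e^{\ui t(p+Q)}\Psi$ is orthogonal to $\Psi$. Since $2k_Ft\in2\pi\Z$,
\begin{equation*}
1=\big\langle\Psi,(1-\cos t(p+Q))\Psi\big\rangle\le\frac{t^2}{2}\big\langle\Psi,\dist(p+Q,2k_F\Z)^2\Psi\big\rangle .
\end{equation*}
Now apply \eqref{eq:main} in each fiber and use $\inf\sigma(H)=E_N(0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use two representations of the gas.

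\emph{The bosonic representation.} The function $\prod_{l<m}\operatorname{sign}\sin(\pi(x_l-x_m)/L)$ is antisymmetric, translation invariant and, because $N$ is odd, periodic. Multiplication by it maps the antisymmetric $H^1$ functions onto the symmetric $H^1$ functions that vanish when two of the $x_l$ coincide \cite{Girardeau}. It leaves the expressions for the quadratic forms unchanged. Absolute values and positivity of wave functions always refer to this representation.

\emph{The Fock representation.} Let $\cF$ be the fermionic Fock space over $L^2(\T)$. Let $k$ be the one-particle momentum, $\Pi=1(|k|<k_F)$ and $\omega=|k^2-k_F^2|$. On $L^2(\T)\otimes\cF$ define
\begin{align}
T&=\sum_{|k|>k_F}\omega(k)\,a_k^*a_k+\sum_{|k|<k_F}\omega(k)\,a_ka_k^*,\\
V&=\int a^*(\delta_{X+y})a(\delta_{X+y})\,v(\ud y),
\end{align}
and put $K_0=p^2/(2M)+T$ and $K=K_0+V$. On the $N$-particle sector, $K$ and $H$ differ by a constant. Let $\cE_N$ be the bottom of the spectrum of $K$ in that sector. The filled Fermi sea gives $\cE_N\le\rho\,v(\R)$. By Lemma~\ref{lem:bounds}(b), $\cE_N$ is therefore bounded, and every state with $\langle K\rangle\le\cE_N+1$ satisfies
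\begin{equation}\label{eq:apriori}
\langle K_0\rangle\le C .
\end{equation}
Likewise, $\|(P-Q)\xi\|\le C$ for every real $P$ and every normalized $\xi$ with $\langle\xi,H(P)\xi\rangle\le E_N(0)+1$.

Here and below, $C$ depends only on $\rho$, $M$ and $v$, unless stated otherwise. Limits are taken along a sequence of odd $N\to\infty$, with all auxiliary parameters fixed. A \emph{minimizing sequence} consists of momenta $P_N\in\T^*$ and normalized vectors $\xi_N$ with
\begin{equation}
\langle\xi_N,H(P_N)\xi_N\rangle-E_N(0)\to0 .
\end{equation}
Then $(0,|\xi_N|)$ is a minimizing sequence too, by \eqref{eq:polar} below.

We now introduce the local observables. Call $(\vartheta,\varphi)$ \emph{admissible} if $\vartheta\in C_c^\infty(\R)$ is real and $\varphi$ is a real Schwartz function with $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$, where $\hat\varphi(q)=\int e^{-\ui qx}\varphi(x)\,\ud x$. Let $o$ be the self-adjoint one-particle operator with plane wave matrix elements
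\begin{equation}\label{eq:o}
\langle k+q|\,o\,|k\rangle=L^{-1}\hat\varphi(q)\,\vartheta(k+q/2).
\end{equation}
This is the Weyl quantization of $\varphi(x)\vartheta(k)$. Set
\begin{equation}
A=\dG(o),\qquad F(\xi)=\big\langle e^{\ui Q/\rho}\xi,\,e^{\ui A/\rho}\xi\big\rangle .
\end{equation}
The theorem rests on two propositions, which are proved in Sections~\ref{sec:phase} and~\ref{sec:local}.

\begin{proposition}\label{prop:phase}
For every admissible pair and every minimizing sequence,
$e^{\ui P_N/\rho}F(\xi_N)-F(|\xi_N|)\to0$.
\end{proposition}

\begin{proposition}\label{prop:local}
For every $\eps>0$ there is an admissible pair such that $\limsup|F(\xi_N)-1|\le\eps$ for every minimizing sequence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition~\ref{prop:local} to both $\xi_N$ and $|\xi_N|$. Proposition~\ref{prop:phase} then gives $\limsup|e^{\ui P_N/\rho}-1|\le2\eps$ for every $\eps>0$. Since $2k_F=2\pi\rho$, every minimizing sequence satisfies
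\begin{equation}\label{eq:quantized}
\dist(P_N,2k_F\Z)\to0 .
\end{equation}
We claim that there are $c_0>0$ and $N_0$ such that
\begin{equation}\label{eq:shell}
e_N(P)\ge c_0\quad\text{if } N\ge N_0\text{ and }\dist(P,2k_F\Z)\ge k_F/2 .
\end{equation}
Otherwise there are such momenta $P_N$, with $N\to\infty$, for which $e_N(P_N)\to0$. Let $\xi_N$ be a ground state of $H(P_N)$. Since $\|(P_N-Q)\xi_N\|\le C$, moving $P_N$ to the nearest point of $\T^*$ changes the energy of $\xi_N$ by $O(1/L)$. This produces a minimizing sequence that violates \eqref{eq:quantized}.

Now let $d=\dist(P,2k_F\Z)>0$ and $n=\lceil k_F/(2d)\rceil$. Then $k_F/2\le nd\le k_F$, and hence $\dist(nP,2k_F\Z)=nd$. Lemma~\ref{lem:basic}(i) and \eqref{eq:shell} give
\begin{equation*}
e_N(P)\ge n^{-2}e_N(nP)\ge c_0\,d^2/k_F^2 .
\end{equation*}
For $d=0$ the assertion is $e_N(P)\ge0$, which is part of the same lemma.
\end{proof}

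\begin{proof}[Proof of Lemma \ref{lem:basic}]
Let $\xi$ be normalized and in the form domain. In the bosonic representation write $\xi=Gu$ with $u=|\xi|$ and $|G|=1$. The map $z\mapsto|z|(z/|z|)^n$ is Lipschitz, so $G^nu$ belongs to the form domain. Where $u>0$, its derivatives are $G^n(\partial_lu+\ui nu\nu_l)$, with $\nu_l=\im(\partial_l\xi/\xi)$. Therefore
\begin{equation}\label{eq:polar}
\langle G^nu,H(nP)G^nu\rangle=\langle u,H(0)u\rangle+n^2D,
\end{equation}
where
\begin{equation*}
D=\int u^2\Big[\frac1{2M}\Big(P-\sum_l\nu_l\Big)^2+\sum_l\nu_l^2\Big]\ge0 .
\end{equation*}
Let $\xi$ be a ground state of $H(P)$. The case $n=1$ gives $0\le D\le e_N(P)$. For $n\neq0$ we get $e_N(nP)\le e_N(P)+(n^2-1)D\le n^2e_N(P)$, which proves (i).

By \eqref{eq:polar}, $H(0)$ has a ground state $u\ge0$, and $\langle u,Qu\rangle=0$ because $u$ is real. The trial state $u\exp(2\pi\ui n\sum_lx_l/L)$ gives (ii).

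The form of $H(0)$ is local, and its domain is the space $H^1_0$ of the connected manifold of unordered configurations of $N$ distinct points. Its semigroup is thus positive and irreducible, so the ground state is simple \cite[Thm.~XIII.43]{RS}. Analytic perturbation theory and complex conjugation give (iii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:phase}}\label{sec:phase}

In this subsection all operators act on the $N$-particle sector, in the bosonic representation. It suffices to consider a subsequence along which $\cE_N$ converges. Let $\Psi$ be the state \eqref{eq:LLP} built from $(P_N,\xi_N)$, and write $\Psi=Gu$ with $u=|\Psi|$ and $|G|=1$. We suppress the index $N$ on vectors and operators. Both $\Psi$ and $u$ have energy $\cE_N+o(1)$. With
\begin{equation}
A_X=e^{-\ui QX}Ae^{\ui QX},\qquad B=e^{\ui p/\rho}e^{\ui A_X/\rho},
\end{equation}
the assertion reads
\begin{equation}\label{eq:goal}
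\langle Gu,BGu\rangle-\langle u,Bu\rangle\to0 .
\end{equation}

Equip bounded sequences of vectors, and bounded sequences of operators, with the seminorm $\limsup_N\|\cdot\|$. Let $\cI$ be the closed linear span of the sequences $\Phi$ with $0\le\Phi\le u$. It contains every sequence with $|\Phi|\le\mathrm{const}\cdot u$. Let $\fA$ be the set of bounded operator sequences $Y$ such that
\begin{equation}
Y\cI\subset\cI,\qquad \|[Y,G]\Phi\|\to0\quad\text{for all }\Phi\in\cI .
\end{equation}
This is a closed algebra, and it contains every bounded sequence of multiplication operators. The next lemma shows that it also contains the functions of the \emph{non-interacting} Hamiltonian.

\begin{lemma}\label{lem:free}
$g(K_0)\in\fA$ for every continuous function $g$ vanishing at infinity.
\end{lemma}

\begin{proof}
Let $R=(K-\cE_N+1)^{-1}$. Taking absolute values does not increase the form of $K$. By the Beurling--Deny criterion \cite[Thm.~XIII.50]{RS}, $R$ is therefore positivity preserving. By the spectral theorem, $\|Ru-u\|\to0$ and $\|R\Psi-\Psi\|\to0$.

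Let $0\le\Phi\le u$, and set $S=R\Phi$ and $S'=\overline GRG\Phi$. Since $0\le S\le Ru$, we have $S\in\cI$. Positivity gives $|S'|\le S$, and the corresponding inequality holds with $u-\Phi$ in place of $\Phi$. Hence, pointwise,
\begin{equation}
0\le S-\re S'\le Ru-\re(\overline GR\Psi).
\end{equation}
The right side tends to zero in $L^2$. Since $|S-S'|^2\le2S(S-\re S')$, we obtain $\|S-S'\|\to0$. Thus $R\in\fA$. By the Weierstrass theorem, $g(K)\in\fA$ for all $g$ as in the statement.

Given $0<\eps<1$, Lemma~\ref{lem:bounds}(d) provides a bounded sequence of real multiplication operators $W$ with $\pm(V-W)\le\eps(K_0+1)$. The Neumann series shows that $(K-W+z)^{-1}\in\fA$ for large $z$. The Weierstrass theorem then gives $(K-W+1)^{-1}\in\fA$, because $K-W+1\ge1-\eps$. Finally,
\begin{equation*}
\|(K-W+1)^{-1}-(K_0+1)^{-1}\|\le\eps/(1-\eps).
\end{equation*}
So $(K_0+1)^{-1}\in\fA$, and the lemma follows.
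\end{proof}

Let $\fM$ be the set of operator sequences $Y$ such that
\begin{itemize}
\item $Y$ and $(K_0+1)^{1/2}Y(K_0+1)^{-1/2}$ are bounded uniformly in $N$, and
\item $g(K_0)Yg(K_0)\in\fA$ for all real $g\in C_c(\R)$.
\end{itemize}
Choose $g_\Lambda\in C_c(\R)$ with $0\le g_\Lambda\le1$ and $g_\Lambda=1$ on $[0,\Lambda]$. For $Y,Y'\in\fM$, inserting $g_\Lambda(K_0)^2$ between the factors changes $g(K_0)YY'g(K_0)$ by $O(\Lambda^{-1/2})$ in norm, uniformly in $N$. For large $\Lambda$ the resulting operator lies in $\fA$. Hence $\fM$ is an algebra.

By \eqref{eq:apriori}, replacing $B$ by $g_\Lambda(K_0)Bg_\Lambda(K_0)$ changes the left side of \eqref{eq:goal} by $O(\Lambda^{-1/2})$. Since $u\in\cI$, it therefore suffices to prove that $B\in\fM$. We treat its two factors in turn.

\emph{The impurity.} Lemma~\ref{lem:free} gives $e^{\ui\tau K_0}\in\fM$ for all $\tau\in\R$. Also $e^{\pm\ui qX}\in\fM$ for $q=2\pi\rho\in\T^*$. The identity
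\begin{equation}
e^{\ui\tau K_0}e^{\ui qX}e^{-\ui\tau K_0}e^{-\ui qX}=e^{\ui\tau(2qp-q^2)/(2M)}
\end{equation}
shows that $e^{\ui sp}\in\fM$ for all $s\in\R$. The operator $p$ commutes with $K_0$ and is bounded on the range of $g(K_0)$. On that range, $e^{\ui\tau p^2/(2M)}$ is a uniform limit of linear combinations of the $e^{\ui sp}$. So it belongs to $\fM$, and consequently $e^{\ui\tau T}\in\fM$.

\emph{The gas.} Write $\vartheta(k)=\int\check\vartheta(s)e^{\ui sk}\,\ud s$, and define real Schwartz functions $\varphi_\tau$ by
\begin{equation*}
\hat\varphi_\tau(q)=2|q|\,\check\vartheta(2\tau q)\,\hat\varphi(q).
\end{equation*}
Because $\hat\varphi$ is supported away from $0$, the $\varphi_\tau$ depend continuously on $\tau$ and decay rapidly as $|\tau|\to\infty$, in every Schwartz seminorm. Since $(k+q)^2-k^2=2q(k+q/2)$, comparison with \eqref{eq:o} gives
$o=\int e^{\ui\tau k^2}\varphi_\tau(x)e^{-\ui\tau k^2}\ud\tau$. Therefore
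\begin{equation}\label{eq:tomography}
A_X=\int e^{\ui\tau T}\,\cN(\varphi_\tau)\,e^{-\ui\tau T}\,\ud\tau,\qquad \cN(\psi)=\sum_l\psi(x_l-X).
\end{equation}
Truncating the multiplication operator $\cN(\varphi_\tau)$ and using Lemma~\ref{lem:bounds}(c), we see that $g(K_0)\cN(\varphi_\tau)g(K_0)\in\fA$. As $T$ commutes with $K_0$, the integrand in \eqref{eq:tomography}, multiplied by $g(K_0)$ on both sides, lies in $\fA$. By the same lemma it is norm continuous and integrable in $\tau$, uniformly in $N$. Hence $g(K_0)A_Xg(K_0)\in\fA$.

It remains to check the two uniform bounds. We have
\begin{equation*}
o=\int\check\vartheta(s)\,e^{\ui sk/2}\,1_{|k|\le\kappa}\,\varphi(x)\,1_{|k|\le\kappa}\,e^{\ui sk/2}\,\ud s
\end{equation*}
for some $\kappa\ge1$ independent of $L$. The trace norm of $1_{|k|\le\kappa}\varphi1_{|k|\le\kappa}$ is at most $C\kappa\|\varphi\|_{L^1}$. Thus $\|A_X\|\le\|o\|_1$ is bounded uniformly in $N$. The commutators $[k^2,o]$, $[k,o]$ and $[k,[k,o]]$ are, up to constant factors, again of the form \eqref{eq:o}. So $[T,A_X]$, $[p,A_X]$ and $[p,[p,A_X]]$ are uniformly bounded. It follows that $(K_0+1)A_X(K_0+1)^{-1}$ is uniformly bounded, and by interpolation so is the operator with exponents $\pm1/2$.

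We have shown that $A_X\in\fM$. The exponential series converges in both norms that define $\fM$, so $e^{\ui A_X/\rho}\in\fM$. Hence $B\in\fM$, which completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:local}

We now work in the Fock representation. For a state with one-particle density matrix $\mathcal D$, the density matrix of particles and holes is
\begin{equation}
\gamma=(1-\Pi)\mathcal D(1-\Pi)+\Pi(1-\mathcal D)\Pi\ge0 .
\end{equation}
It satisfies $\langle T\rangle=\Tr\omega\gamma$. We write $\|f\|_{-1}=\|(1+k^2)^{-1/2}f\|$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

The following operation erases excitations. Let $0\le j\le1$ be a one-particle operator that commutes with $\Pi$ and preserves $H^1(\T)$, and let $j'=(1-j^2)^{1/2}$. Given a state on $L^2(\T)\otimes\cF$, adjoin a second copy of $\cF$ in the filled Fermi sea. Apply the second quantization of the unitary
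$\big(\begin{smallmatrix}j&j'\\-j'&j\end{smallmatrix}\big)$
and trace out the second copy. We call the result the \emph{$j$-reduced state}. It is in general mixed and has no fixed particle number.

The reduced density matrix of the impurity is unchanged by this operation, and $\gamma$ is replaced by $j\gamma j$. The new expectation of $a^*(\delta_y)a(\delta_y)$, also when multiplied by a function of $X$, is the old expectation of
\begin{equation*}
a^*(j\delta_y)a(j\delta_y)+\|\Pi\delta_y\|^2-\|\Pi j\delta_y\|^2 .
\end{equation*}
Suppose that $\|(1-j)\delta_{X+y}\|_{-1}\le\sigma\le1$ for all $y\in\supp v$ and all $X$ in the support of the state. Then Lemma~\ref{lem:bounds}(a) gives
\begin{equation}\label{eq:reduce}
\langle K\rangle_{\rm reduced}\le\langle K\rangle-\Tr\gamma(\omega-j\omega j)+C\sigma\langle T+1\rangle .
\end{equation}

To use this inequality we must know that changing the particle number does not lower the energy. In the next lemma, $\sigma(K)$ is the spectrum on the whole of $L^2(\T)\otimes\cF$.

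\begin{lemma}\label{lem:number}
$\cE_N-\inf\sigma(K)\to0$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ and a state with $\langle K\rangle\le\inf\sigma(K)+\delta$. It satisfies \eqref{eq:apriori}. Let $j$ be the projection onto the modes with $\big||k|-k_F\big|\ge\delta$. For large $L$ we can take $\sigma=C\sqrt\delta$ in \eqref{eq:reduce}. The reduced state thus has energy at most $\inf\sigma(K)+C\sqrt\delta$. All modes within distance $\delta$ of $\pm k_F$ are occupied exactly as in the Fermi sea. The expected number of particles and holes is $\Tr j\gamma j\le C/\delta$.

By Markov's inequality, the total particle number differs from $N$ by at most $2C/\delta$ with probability at least $1/2$. The operator $K-\inf\sigma(K)$ is nonnegative and conserves the particle number. So there is an integer $n$ with $|n|\le2C/\delta$ such that the state conditioned on having $N+n$ particles has energy at most $\inf\sigma(K)+2C\sqrt\delta$.

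For large $L$, we restore the particle number $N$ by emptying the $n$ modes just below $k_F$ if $n>0$, or by filling the $|n|$ modes just above $k_F$ if $n<0$. These modes have definite occupation before and after the change. Hence $\langle V\rangle$ changes by exactly $-n\,v(\R)/L$, and $\langle T\rangle$ changes by $O(n^2/L)$. We conclude that $\limsup(\cE_N-\inf\sigma(K))\le2C\sqrt\delta$. Since $\cE_N\ge\inf\sigma(K)$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

We shall use the Schur test in the following form. Let $\psi(x)=\psi_0(x/r)$ with a fixed Schwartz function $\psi_0$, and let $L\ge r$. If $|m(k,q)|\le C'|q|$, then
\begin{equation}\label{eq:schur}
\langle k+q|Y|k\rangle=L^{-1}\hat\psi(q)\,m(k,q)\quad\Longrightarrow\quad\|Y\|=O(1/r),
\end{equation}
uniformly in $L$.

Let $\gamma$ belong to the vector $\xi_N$ of a minimizing sequence, and put $w=\omega^{1/2}\gamma\,\omega^{1/2}$. By \eqref{eq:apriori}, $\Tr w\le C$ for large $N$. We show next that almost all of this energy is carried by excitations that are close to the impurity and away from the Fermi points.

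\begin{lemma}\label{lem:tight}
For every small $\eta>0$ there are functions
\begin{equation*}
h_-\in C_c^\infty(\{0<|k|<k_F\}),\quad h_+\in C_c^\infty(\{|k|>k_F\}),\quad\chi\in C_c^\infty(\R),
\end{equation*}
with values in $[0,1]$, such that $j=\sum_\pm h_\pm(k)\chi(x)h_\pm(k)$ satisfies
\begin{equation}\label{eq:tight}
\limsup\|(1-j)w^{1/2}\|_2^2\le C\eta
\end{equation}
for every minimizing sequence.
\end{lemma}

\begin{proof}
Any such $j$ commutes with $\Pi$ and satisfies $0\le j\le1$. Choose a real $\zeta\in C_c^\infty(-\ell,\ell)$ with $\|\zeta\|=1$ and $\|\zeta'\|^2\le\eta$, where $\ell$ is large. Choose $h_\pm$ so that $h=h_++h_-$ satisfies $\int(1-h^2)^2(1+k^2)^{-1}\ud k\le\eta^2$. Finally let $\chi(x)=\chi_0(x/r_1)$, where $\chi_0$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$. We have
\begin{equation*}
(1-j)\delta_y=(1-h^2)\delta_y+\sum_\pm h_\pm(1-\chi)h_\pm\delta_y ,
\end{equation*}
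and $h_\pm\delta_y$ is the periodization of a fixed Schwartz function, translated to $y$. For large $r_1$, and then large $L$, it follows that $\|(1-j)\delta_y\|_{-1}\le C\eta$ for all $y\in[-\ell,\ell]+\supp v$.

Let $\Psi$ be the state \eqref{eq:LLP} built from $(P_N,\xi_N)$. Since $\|\Psi(X)\|^2=1/L$ for all $X$, the state $\sqrt L\,\zeta(X)\Psi$ is normalized, and its energy is $\langle\Psi,K\Psi\rangle+\|\zeta'\|^2/(2M)$. Its density matrix of particles and holes is $\int\zeta(X)^2e^{-\ui kX}\gamma e^{\ui kX}\ud X$. Apply \eqref{eq:reduce} to this state. The left side is at least $\inf\sigma(K)$, so Lemma~\ref{lem:number} gives
\begin{equation}\label{eq:lost}
\Tr w-\int\zeta(X)^2\,\big\|\omega^{1/2}j_X\,\omega^{-1/2}w^{1/2}\big\|_2^2\,\ud X\le C\eta+o(1),
\end{equation}
where $j_X=e^{\ui kX}je^{-\ui kX}$.

The function $\omega$ is smooth and bounded away from zero on $\supp h$. By \eqref{eq:schur}, $\|\omega^{1/2}j_X\omega^{-1/2}-j\|=O(1/r_1)$, uniformly in $|X|\le\ell$. For $r_1$ large enough, \eqref{eq:lost} thus implies $\Tr w(1-j^2)\le C\eta+o(1)$. Since $(1-j)^2\le1-j^2$, this proves \eqref{eq:tight}.
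\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We measure momenta from the nearest Fermi point. Set $\theta(k)=k-k_F$ for $k\ge0$ and $\theta(k)=k+k_F$ for $k<0$, so that $|\theta|\le\omega/k_F$ and $\Tr\Pi\theta=-k_F$. Let $N_-$ be the number of fermions with $k<0$. On the $N$-particle sector,
\begin{equation*}
O:=\dG(\theta)-\Tr\Pi\theta=Q-k_F(N-1-2N_-).
\end{equation*}
Since $N$ is odd and $k_F/\rho=\pi$, we obtain the identity
\begin{equation}\label{eq:umklapp}
e^{\ui O/\rho}=e^{\ui Q/\rho}.
\end{equation}

Fix $\eta$, and let $h_\pm$, $\chi$ and $j$ be as in Lemma~\ref{lem:tight}. Choose a real $\vartheta\in C_c^\infty(\R\setminus\{0,\pm k_F\})$ with $|\vartheta|\le|\theta|$ and $\vartheta=\theta$ on $\supp h_\pm$. Fix once and for all a real Schwartz function $\varphi_0$ with $\varphi_0(0)=1$ and $\hat\varphi_0\in C_c^\infty(\R\setminus\{0\})$, and put $\varphi(x)=\varphi_0(x/r_2)$. The pair $(\vartheta,\varphi)$ is admissible. For large $r_2$ the operator $o$ commutes with $\Pi$, and $\Tr\Pi o=0$ because $\hat\varphi(0)=0$.

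Let $b=\omega^{-1/2}(\theta-o)\omega^{-1/2}$. By \eqref{eq:schur},
\begin{equation}\label{eq:symbols}
b=\frac{\theta}{\omega}-\varphi(x)\frac{\vartheta}{\omega}+O(1/r_2),\qquad\omega^{1/2}o\,\omega^{-1/2}=o+O(1/r_2)
\end{equation}
in operator norm. In particular $\|b\|\le C$ for large $r_2$, with $C$ independent of $\eta$.

For $0\le s\le1/\rho$ put $m_\pm=\theta\omega^{-1}e^{\ui s\theta}h_\pm\in C_c^\infty(\R)$. Then
\begin{equation*}
be^{\ui s\theta}j=\sum_\pm(1-\varphi(x))\,m_\pm(k)\,\chi(x)\,h_\pm(k)+O(1/r_2).
\end{equation*}
The commutator $[\varphi(x),m_\pm(k)]$ is $O(1/r_2)$ by \eqref{eq:schur}. Moreover, $\|(1-\varphi)\chi\|_\infty\to0$ when first $L\to\infty$ and then $r_2\to\infty$. We can therefore fix $r_2$ so large that $\|be^{\ui s\theta}j\|\le\sqrt\eta$ for all such $s$ and all large $L$. Together with \eqref{eq:tight}, this yields
\begin{equation}\label{eq:small}
\|be^{\ui s\theta}w^{1/2}\|_2\le\|be^{\ui s\theta}j\|\,\|w^{1/2}\|_2+\|b\|\,\|(1-j)w^{1/2}\|_2\le C\sqrt\eta
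\end{equation}
for large $N$. By the second relation in \eqref{eq:symbols}, we may also assume that $\|\omega^{1/2}e^{\ui so}\omega^{-1/2}\|\le2$ for these $s$. Then
\begin{equation}\label{eq:energy}
\langle e^{\ui sA}\xi_N,Te^{\ui sA}\xi_N\rangle=\|\omega^{1/2}e^{\ui so}\omega^{-1/2}w^{1/2}\|_2^2\le C .
\end{equation}

Let $f_k$ denote the normalized plane waves. Normal ordering with respect to the Fermi sea gives
\begin{equation*}
O-A=\sum_{|k|>k_F}a^*(\omega^{1/2}bf_k)\,a(\omega^{1/2}f_k)-\sum_{|k|<k_F}a(\omega^{1/2}bf_k)\,a^*(\omega^{1/2}f_k).
\end{equation*}
The density matrix of particles and holes of $e^{\ui sO}\xi_N$ is $e^{\ui s\theta}\gamma e^{-\ui s\theta}$. So the Cauchy--Schwarz inequality, \eqref{eq:small} and \eqref{eq:energy} imply
\begin{align*}
\Big|\frac{\ud}{\ud s}\langle e^{\ui sO}\xi_N,e^{\ui sA}\xi_N\rangle\Big|
&=\big|\langle e^{\ui sO}\xi_N,(O-A)e^{\ui sA}\xi_N\rangle\big|\\
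&\le\|be^{\ui s\theta}w^{1/2}\|_2\,\|T^{1/2}e^{\ui sA}\xi_N\|\le C\sqrt\eta .
\end{align*}
Integrating over $0\le s\le1/\rho$ and using \eqref{eq:umklapp}, we find $\limsup|F(\xi_N)-1|\le C\sqrt\eta$. The pair $(\vartheta,\varphi)$ depends on $\eta$ but not on the minimizing sequence, and $C$ depends on neither. This proves the proposition.
\end{proof}

\appendix
\section{Form bounds at positive density}

We collect the estimates that were used above. By (b) and the KLMN theorem, the forms of $K$, $H$ and $H(P)$ define self-adjoint operators that are bounded from below. The proof of (c) uses the local exclusion argument of Dyson and Lenard \cite{DL}. Set $\|\psi\|_*=\sum_{m\in\Z}\sup_{[m,m+1]}|\psi|$.

\begin{lemma}\label{lem:bounds}
The following bounds hold uniformly in $N$ large and in the position $X$.
\begin{itemize}
\item[\rm(a)] $\|a(f)\Phi\|\le C\|f\|_{-1}\|(T+1)^{1/2}\Phi\|$, and $\|\delta_y\|_{-1}\le C$.
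\item[\rm(b)] For every $\eps>0$ there is $C_\eps$ such that $\pm V\le\eps T+C_\eps$.
\item[\rm(c)] $\cN(\psi)^2\le C\|\psi\|_*^2\,(T+1)$ for every real function $\psi$ with $\|\psi\|_*<\infty$.
\item[\rm(d)] For every $\eps>0$ there is a real multiplication operator $W$, bounded uniformly in $N$, with $\pm(V-W)\le\eps(T+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $f=f_<+f_>$ at $|k|=\kappa$, where $\kappa\ge2k_F$. The anticommutation relations and the Cauchy--Schwarz inequality give
\begin{equation*}
\|a(f)\Phi\|\le\|f_<\|\,\|\Phi\|+\|\omega^{-1/2}f_>\|\,\|T^{1/2}\Phi\| .
\end{equation*}
Taking $\kappa=2k_F$ proves the first bound in (a). The second holds because all Fourier coefficients of $\delta_y$ have modulus $L^{-1/2}$. For $f=\delta_y$, the two norms of $f$ on the right side are at most $C\kappa^{1/2}$ and $C\kappa^{-1/2}$. Taking $\kappa$ large proves (b).

For (c), let $I$ be an arc of length one and $N_I$ the number of fermions in $I$. The lowest Neumann energy of $n\ge1$ fermions on $I$ is $\pi^2\sum_{m=0}^{n-1}m^2\ge\pi^2(n-1)^2$. Decomposing the configuration space according to which particles lie in $I$, we get
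\begin{equation*}
\pi^2(N_I-1)_+^2\le\dG(k1_Ik)\le2\,\dG(k_<1_Ik_<)+2\,\dG(k_>^2),
\end{equation*}
where $k=k_<+k_>$ is split at $2k_F$. The first term on the right is bounded by $2\Tr k_<1_Ik_<\le C$, and the second by $CT$. Hence $N_I^2\le C(T+1)$. Since $|\cN(\psi)|\le\sum_m\sup_{[m,m+1]}|\psi|\,N_{X+[m,m+1]}$, the Cauchy--Schwarz inequality gives (c).

For (d), note that $\|\delta_y-\delta_{y'}\|_{-1}\le C|y-y'|^{1/2}$, by duality with the H\"older estimate for $H^1$ functions. It follows from (a) that a sufficiently fine mollification $\psi\in C_c^\infty(\R)$ of $v$ satisfies $\pm(V-\cN(\psi))\le\frac\eps2(T+1)$. Let $W=\cN(\psi)\,1(|\cN(\psi)|\le\lambda)$. Then $|\cN(\psi)-W|\le\cN(\psi)^2/\lambda$, and (c) proves the claim for $\lambda$ large enough.
\end{proof}

\end{document}
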